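\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\sss}{\mathfrak s}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\DD}{\mathscr D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hrel}{\mathcal H_{\mathrm{rel}}}
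\newcommand{\Ob}{\Omega_{\mathrm{bas}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Existence and regularity in Yang--Mills theory\\ for multiplicative Ehresmann connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grad characterized the critical points of the multiplicative Yang--Mills action on a Lie algebroid by a differential equation and an orthogonality relation. We study whether this system can be solved. It splits into a classical Yang--Mills problem and a linear problem for the central part of the curving. On every Lie algebroid over a compact Riemannian manifold, the linear problem has a unique weak solution, unless the structure constant lies in a discrete set of negative numbers. This is a genuine smooth solution if the orbit foliation has codimension at most two, is regular Riemannian, or comes from a proper groupoid with polar normal representations. For any proper groupoid it is smooth outside a set of codimension four. Three examples with no smooth solution, for any metric, show that the bounds on the codimension are optimal.
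\end{abstract}

\section{Introduction}

Classical Yang--Mills theory asks for the connections on a principal bundle whose curvature is critical for the $L^2$-norm. For an abelian structure group, the Hodge theorem gives a complete answer: such connections exist, and they all have the same curvature. This paper is about the corresponding question in Grad's extension of Yang--Mills theory to Lie algebroids \cite{G25,G26}, which is built on the multiplicative Ehresmann connections of \cite{FM}.

Let $A\Rightarrow M$ be a Lie algebroid over a compact, connected, oriented Riemannian manifold. Let $\F$ be its orbit foliation, and $\kk\subset A$ a bundle of ideals with a positive-definite ad-invariant metric. The fields of the theory are primitive infinitesimal multiplicative (IM) connections together with a curving. Such a field is encoded by a triple $(\sigma,\nabla,F)$, consisting of a splitting of $A\to A/\kk$, a linear connection on $\kk$, and a form $F\in\Omega^2(M;\kk)$. With $G=d^\nabla F$ and a structure constant $\mu\in\R$, the action is
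\[
\mathscr S(\sigma,\nabla,F)=\|F\|^2+\mu\|G\|^2 .
\]
It is varied over the set $\DD_\chi$ of triples whose IM connection has a fixed cohomology class $\chi$. We call its critical points \emph{solutions}.

The main theorem of \cite[\S5.3.3]{G25} describes the solutions by differential equations, assuming that $\nabla$ is metric and, for the second equation, that the triple is \emph{adapted}. Its most general form is \cite[Theorem 1]{G26}: a triple is a solution if and only if
\begin{equation}\label{eq:YM}
(d^\nabla)^*F=0\qquad\text{and}\qquad F+\mu\,(d^\nabla)^*G\ \perp\ \Omega^2_{\mathrm{inv}}(M;\kk).
\end{equation}
The invariant forms $\Omega_{\mathrm{inv}}$ play the role of forms on the leaf space, which can be very singular. The second condition is therefore not a differential equation, and standard elliptic theory does not apply to it. To our knowledge, solvability has been established only in particular examples, such as the Almeida--Molino algebroid and bundle gerbes; see \cite[\S5.2.4, \S5.3.6]{G25} and \cite[\S4]{G26}.

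One would like the classical picture to persist on every Lie algebroid, so that the only obstacle to solving \eqref{eq:YM} is the usual nonabelian one. We prove that this is true for weak solutions. For smooth solutions we prove it for three classes of foliations, and disprove it in general. We assume neither adaptedness, nor compatibility of $\nabla$ with the metric on $\kk$, nor any relation between $\F$ and the metric on $M$. The results are summarized below, section by section.

\subsection*{Section \ref{sec:split}: Splitting the variational problem}
Fix a class $\chi$ with $\DD_\chi\neq\emptyset$. The bundle of ideals splits as $\kk=\sss\oplus\zz$ into its semisimple part and its centre. All triples in $\DD_\chi$ induce the same flat connection on $\zz$. We write $\Omega^k=\Omega^k(M;\zz)$, denote the resulting differential by $d$, and let $\Ob^k\subset\Omega^k$ be the basic forms. Put
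\[
\V_0=d\Omega^1+\Ob^2,\qquad
\Hrel=\frac{\{\gamma\in\Omega^1\mid d\gamma\in\Ob^2\}}{d\Omega^0+\Ob^1},\qquad
Q_\mu(F)=\|F\|^2+\mu\|dF\|^2 .
\]
Let $\Conn(\sss)$ be the space of bracket-preserving connections on $\sss$. The curvature of such a connection is $-\ad F_\sss$ for a unique $F_\sss\in\Omega^2(M;\sss)$. We call the connection \emph{Yang--Mills} if it is critical for $\|F_\sss\|^2$.

\begin{thm}\label{thm:split}
The map $(\sigma,\nabla,F)\mapsto(\nabla|_\sss,F_\zz)$ sends $\DD_\chi$ onto $\Conn(\sss)\times\Z_\chi$, where $\Z_\chi\subset\Omega^2$ is an affine space modelled on $\V_0$. Modulo central gauge transformations, each fibre is an affine space modelled on $\Hrel$. A triple is a solution if and only if $\nabla|_\sss$ is Yang--Mills and $F_\zz$ is a critical point of $Q_\mu$ on $\Z_\chi$.
\end{thm}

\subsection*{Section \ref{sec:weak}: Weak solutions}
What is new compared with principal bundles is thus contained in the \emph{central problem}, that of finding the critical points of $Q_\mu$ on $\Z_\chi$. Its weak solutions are the critical points on the natural Hilbert completion of $\Z_\chi$ (Definition \ref{def:weak}).

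\begin{thm}\label{thm:weak}
Let $A$ be any Lie algebroid as above. There is a set $\Sigma\subset(-\infty,0)$, which is finite or a sequence tending to $0$, with the following properties.
\begin{enumerate}
\item If $\mu\notin\Sigma$, the central problem has exactly one weak solution. For $\mu\geq0$ it is the minimizer of $Q_\mu$.
\item If $\mu\in\Sigma$, the set of weak solutions is either empty or an affine space of finite positive dimension.
\end{enumerate}
\end{thm}

\subsection*{Section \ref{sec:reg}: Regularity}
The main result of the paper concerns smoothness of the weak solutions, and their membership in the original class. Call a representation of a compact Lie group $K$ \emph{polar} if, for some invariant inner product, there is a linear subspace (a \emph{section}) which meets every orbit of the identity component $K_0$, always orthogonally.

\begin{thm}\label{thm:reg}
Let $\mu\in\R$ be arbitrary. Every weak solution of the central problem is smooth and belongs to $\Z_\chi$, in each of the following cases.
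\begin{enumerate}[label=(\alph*)]
\item $\dim\Ob^3<\infty$. This holds if the leaves have codimension at most $2$ on a dense set.
\item $\F$ is a regular Riemannian foliation.
\item $\F$ is the orbit foliation of a proper Lie groupoid whose normal representations are all polar. Polarity is automatic if $\dim M\leq3$.
\end{enumerate}
In cases (b) and (c), $\Hrel$ is finite-dimensional. If $\F$ is the orbit foliation of an arbitrary proper Lie groupoid, every weak solution is smooth outside a closed set contained in finitely many submanifolds of codimension at least $4$.
\end{thm}

\begin{cor}\label{cor:main}
Assume (a), (b) or (c), and let $\mu\notin\Sigma$; for example, let $\mu\geq0$. Every Yang--Mills connection on $\sss$ extends to a solution in $\DD_\chi$. The pair $(\nabla,F)$ of the extension is unique, and the extensions modulo central gauge transformations form an affine space modelled on $\Hrel$. In particular, $\DD_\chi$ contains a solution if $\kk$ is abelian, or if $\dim M\leq3$ and $\DD_\chi$ contains a triple whose connection is metric.
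\end{cor}

\subsection*{Section \ref{sec:ex}: Algebroids without solutions}
Finally, the hypotheses of Theorem \ref{thm:reg} cannot be dropped, even for $\kk=\R_M$, the trivial line bundle.

\begin{thm}\label{thm:ex}
In each of the following situations, there is a Lie algebroid with $\kk=\R_M$ and a class $\chi$ such that $\DD_\chi$ is nonempty, but contains no solution for any Riemannian metric and any $\mu\geq0$.
\begin{enumerate}
\item $M=T^3$.
\item $M=T^4$, and $\F$ is regular of codimension $3$.
\item $M=S^4$, and $\F$ is given by a circle action with two fixed points.
\end{enumerate}
For each metric, the same holds for all $\mu<0$ outside a set that is finite or a sequence tending to $0$. In (iii), the weak solution for $\mu>0$ is not smooth.
\end{thm}

Hence the numbers $2$, $3$ and $4$ in the bounds of Theorem \ref{thm:reg} are all optimal. Earlier work on basic Hodge theory, and the questions we leave open, are discussed in Section \ref{sec:related}.

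\section{Background}

\subsection{Connection triples}
We recall what we need from \cite[\S5.3.2--5.3.4]{G25}. Let $\rho$ be the anchor of $A$, and $T\F=\operatorname{im}\rho$. A \emph{bundle of ideals} is a subbundle $\kk\subset\ker\rho$ with $[\Gamma(A),\Gamma(\kk)]\subset\Gamma(\kk)$. We put $B=A/\kk$, with anchor $\rho_B$. Ad-invariance of the metric means that
\[
\rho(\alpha)\langle\xi,\eta\rangle=\langle[\alpha,\xi],\eta\rangle+\langle\xi,[\alpha,\eta]\rangle,\qquad \alpha\in\Gamma(A),\quad\xi,\eta\in\Gamma(\kk).
\]
Primitive IM connections with a curving correspond bijectively to the triples $(\sigma,\nabla,F)$, with $\sigma\colon B\to A$ a splitting, which satisfy:
\begin{enumerate}[label=(T\arabic*)]
\item $\nabla$ preserves the bracket on $\kk$.
\item $R^\nabla=-\ad F$.
\item $\iota_Xd^\nabla F=0$ for all $X\in T\F$.
\item $\nabla_{\rho_B(b)}=[\sigma(b),\cdot\,]$ for all $b\in\Gamma(B)$.
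\item $\sigma[a,b]-[\sigma(a),\sigma(b)]=F(\rho_B a,\rho_B b)$ for all $a,b\in\Gamma(B)$.
\end{enumerate}
A form $\beta\in\Omega^k(M;\kk)$ is \emph{invariant} if $\iota_{\rho(\alpha)}\beta=0$ and $\mathscr L^A_\alpha\beta=0$ for all $\alpha\in\Gamma(A)$. Here $\mathscr L^A_\alpha$ is the Lie derivative along $\rho(\alpha)$ which acts on coefficients by $[\alpha,\cdot\,]$. For $\gamma\in\Omega^1(M;\kk)$ and an invariant $2$-form $\beta$, a triple can be deformed to
\begin{equation}\label{eq:deform}
(\sigma,\nabla,F)+(\gamma,\beta)=\Big(\sigma-\gamma\circ\rho_B,\ \ \nabla+[\,\cdot\,,\gamma],\ \ F+d^\nabla\gamma-\tfrac12[\gamma,\gamma]+\beta\Big).
\end{equation}
The set $\DD_\chi$ consists of all deformations of any one of its elements. A triple is a solution if the derivative of $\mathscr S$ vanishes along all the lines $\lambda\mapsto(\sigma,\nabla,F)+(\lambda\gamma,\lambda\beta)$ at $\lambda=0$.

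\subsection{Analytic conventions}
A form $\beta$ with values in a flat vector bundle is \emph{basic} if $\iota_X\beta=\iota_Xd\beta=0$ for all $X\in T\F$. Basic forms are preserved by $d$ and by multiplication with basic functions. A differential operator on scalar forms also acts on forms with values in a flat bundle, componentwise in parallel frames.

We write $\ip{\cdot}{\cdot}$ for the $L^2$-product, $d^*$ for the formal adjoint of $d$, and $H^s$, $s\in\mathbb Z$, for the Sobolev spaces. The Hodge decomposition holds for the elliptic complex $(\Omega^\bullet,d)$, whether or not the flat connection is metric.

A second-order operator $L$ on a closed manifold is of \emph{Laplace type} if its principal symbol is $|\xi|^2\,\mathrm{id}$ for some Riemannian metric. We use two standard facts \cite[Chapter 5]{Ta}. For all large $\lambda$, the map $L+\lambda\colon H^{s+2}\to H^s$ is an isomorphism for every $s$. Moreover, G\aa rding's inequality holds for any choice of $L^2$-product:
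\begin{equation}\label{eq:garding}
\ip{u}{L^ku}\geq c_k\|u\|_{H^k}^2-C_k\|u\|^2,\qquad c_k>0,\quad k\geq1.
\end{equation}

\section{Splitting the variational problem}\label{sec:split}

We first separate the two parts of $\kk$. The purely semisimple and purely abelian cases were studied in \cite{FM} and \cite[\S5.3.2]{G25}.

\begin{lemma}\label{lem:split}
Let $(\sigma,\nabla,F)$ be a triple. The centre $\zz$ and the derived algebra $\sss=[\kk,\kk]$ are parallel subbundles, $\sss$ is semisimple, and $\kk=\sss\oplus\zz$ orthogonally. The connection $\nabla|_\zz$ is flat, the invariant forms are exactly the elements of $\Ob^\bullet$, and $G=dF_\zz\in\Ob^3$.
\end{lemma}
\begin{proof}
By (T1), parallel transport acts by Lie algebra isomorphisms, so $\zz$ and $\sss$ are parallel subbundles. By ad-invariance, every $\ad\xi$ with $\xi\in\kk$ is skew. Hence $\zz=\sss^\perp$ and $\sss$ is semisimple. Flatness of $\nabla|_\zz$ follows from (T2).

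Taking $\alpha\in\Gamma(\kk)$ in the definition shows that invariant forms take values in $\zz$. On $\zz$ we have $[\alpha,\cdot\,]=\nabla_{\rho(\alpha)}$ by (T4), so Cartan's formula identifies invariant forms with basic ones. Finally, (T1), (T2) and the Bianchi identity for $R^\nabla$ give $\ad G=0$. Thus $G=dF_\zz$, which is closed, and therefore basic by (T3).
\end{proof}

For $\xi\in\Gamma(\zz)$, the inner derivation $[\xi,\cdot\,]$ of $A$ squares to zero. Its time-one flow is the automorphism $\alpha\mapsto\alpha-\nabla_{\rho(\alpha)}\xi$, which we call a \emph{central gauge transformation}. It induces the identity on $\kk$ and on $B$, and acts on triples as the deformation by $(d\xi,0)$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $\gamma=\gamma_\sss+\gamma_\zz$ in \eqref{eq:deform}. The deformation fixes $\nabla|_\zz$ and acts by
\[
\nabla|_\sss\mapsto\nabla|_\sss-\ad\gamma_\sss,\qquad F_\zz\mapsto F_\zz+d\gamma_\zz+\beta .
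\]
Since $\ad$ is an isomorphism from $\sss$ onto its derivations, the first formula parametrizes $\Conn(\sss)$ bijectively. The second runs independently through $\Z_\chi:=F_\zz+\V_0$. By Lemma \ref{lem:split},
\[
\mathscr S=\|F_\sss\|^2+Q_\mu(F_\zz),
\]
and $F_\sss$ depends only on $\nabla|_\sss$, by (T2). This proves the description of the solutions.

A deformation stays in its fibre exactly when $\gamma_\sss=0$ and $d\gamma_\zz=-\beta$. Such a deformation is trivial exactly when, in addition, $\gamma\circ\rho_B=0$, which then means $\gamma\in\Ob^1$. Each fibre is therefore an affine space modelled on $\{\gamma\in\Omega^1\mid d\gamma\in\Ob^2\}/\Ob^1$. Central gauge transformations translate it by $d\Omega^0$.
\end{proof}

\begin{remark}[Adapted solutions]
The second Yang--Mills equation of \cite{G25}, which characterizes transversally critical and adapted triples, reads $F+\mu(d^\nabla)^*G=0$. By Lemma \ref{lem:split}, it forces $F=F_\zz=-\mu d^*G$, and hence $d^*F=0$. So it implies the first equation, for every $\kk$. If $F\neq0$, it also makes $-1/\mu$ an eigenvalue of the Laplacian of the fixed flat bundle $\zz$. Thus, for all but countably many $\mu$, the adapted solutions in $\DD_\chi$ have $F=0$. In general, the solutions given by Corollary \ref{cor:main} are not adapted.
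\end{remark}

\begin{remark}[Relaxing the constraint]\label{rem:unconstrained}
Put $\W=\{f\in\Omega^2\mid df\in\Ob^3\}$, and consider \emph{all} triples with a given $\nabla|_\zz$, whatever their class. If $\operatorname{rank}\zz\leq1$ and the connections are required to be metric, this imposes no constraint at all.

Two such triples have the same $\nabla$ after one of them is deformed by some $(\gamma_\sss,0)$. By (T4) and (T2), they then have the form $(\sigma,\nabla,F)$ and $(\sigma-l,\nabla,F+f)$, with $l$ and $f$ valued in $\zz$. Conditions (T3) and (T5) amount to $f\in\W$ and $\rho_B^*f=d_Bl$, where $d_B$ is the differential of $B$ with coefficients in $\zz$. The action therefore splits as before, with $\V_0$ replaced by
\[
\V=\{f\in\W\mid\rho_B^*f\text{ is $d_B$-exact}\}\supset\V_0 .
\]
The next two sections treat every space between $\V_0$ and $\W$. Hence Theorems \ref{thm:weak} and \ref{thm:reg} also hold for this larger variational problem.
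\end{remark}

\section{Weak solutions}\label{sec:weak}

In this section and the next, we fix a linear subspace $\V$ with $\V_0\subset\V\subset\W$ and a form $F_0\in\W$. We put $\Z=F_0+\V$. The central problem is the case $\V=\V_0$, $\Z=\Z_\chi$.

\begin{definition}\label{def:weak}
Let $\overline\Z\subset L^2$ be the completion of $\Z$ for the norm $(\|f\|^2+|\mu|\,\|df\|^2)^{1/2}$. A \emph{weak solution} is an element $F\in\overline\Z$ such that
\begin{equation}\label{eq:weak}
\ip{F}{f}+\mu\ip{dF}{df}=0\qquad\text{for all }f\in\V.
\end{equation}
The second term is omitted if $\mu=0$.
\end{definition}

The weak solutions lying in $\Z$ are exactly the critical points of $Q_\mu$ on $\Z$.

Let $p$ be the orthogonal projection onto the coclosed forms. By the Hodge decomposition, $f-pf\in d\Omega^1$ for smooth $f$. Thus $p$ preserves $\V$ and $\Z$, and it is continuous for the norm above. Testing \eqref{eq:weak} on exact forms shows that every weak solution satisfies
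\begin{equation}\label{eq:coclosed}
d^*F=0,\qquad\text{and hence}\qquad F\in pF_0+\mathcal N,\quad\text{where }\mathcal N=\overline{p\V}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $\mu\geq0$, the functional $Q_\mu$ is the square of the Hilbert norm. Equation \eqref{eq:weak} says that $F$ is the point of the closed affine space $\overline\Z$ nearest to the origin. There is exactly one such point.

Let $\mu<0$. Equip $\mathcal N$ with the inner product $(u,f)=\ip uf+\ip{du}{df}$. Elements of $\mathcal N$ are coclosed, so the associated norm is equivalent to the $H^1$-norm, by ellipticity of $d+d^*$. By Rellich's theorem, the formula $(Tu,f)=\ip uf$ defines a compact self-adjoint operator on $\mathcal N$, which does not depend on $\mu$.

A form $F=pF_0+u$ with $u\in\mathcal N$ satisfies \eqref{eq:weak} for every exact $f$. So it is a weak solution if and only if
\[
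\big((1-\mu)Tu+\mu u,\ f\big)=-\ip{pF_0}{f}-\mu\ip{dF_0}{df}\qquad\text{for all }f\in\mathcal N .
\]
The operator $(1-\mu)T+\mu$ is Fredholm of index zero. It fails to be invertible exactly for $\mu$ in the set
\[
\Sigma=\Sigma(\V)=\Big\{\tfrac{\tau}{\tau-1}\ \Big|\ \tau\in(0,1)\text{ is an eigenvalue of }T\Big\}.
\]
The eigenvalues of $T$ can accumulate only at $0$, and the Fredholm alternative finishes the proof.
\end{proof}

For later use, note that $\mu<0$ belongs to $\Sigma(\V)$ if and only if the problem with $F_0=0$ has a nonzero weak solution.

\section{Regularity}\label{sec:reg}

The operator $d^*$ does not preserve basic forms, and the metric defining it has no relation to $\F$. We will therefore work with an auxiliary operator in place of $d^*$. It is only needed locally, and it does not have to be adjoint to $d$.

\subsection{Tame points}
\begin{definition}
A \emph{model} is a closed manifold with a singular foliation and a flat vector bundle, which admits a first-order differential operator $\vartheta$ of degree $-1$ on bundle-valued forms such that:
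\begin{enumerate}[label=(M\arabic*)]
\item $L=d\vartheta+\vartheta d$ is of Laplace type.
\item $\vartheta$ preserves basic forms.
\item $(L+\lambda)\Ob=\Ob$ for all large $\lambda$.
\end{enumerate}
A point $x\in M$ is \emph{tame} if it has a neighborhood $U$ with two properties. First, $(U,T\F,\zz)$ is isomorphic to an open subset of a model. Second, there is a basic function $\phi_0\in C_c^\infty(U)$ with $\phi_0(x)\neq0$.
\end{definition}

Tame points form an open set. Our aim is the following result.

\begin{theorem}\label{thm:tame}
Weak solutions are smooth on the set of tame points. If all points are tame, then every weak solution belongs to $\Z$, and $\dim\Hrel<\infty$.
\end{theorem}

On a model, $L$ commutes with $d$. Fix a large $\lambda$, and put $h=\vartheta(L+\lambda)^{-1}$ and $J=\lambda(L+\lambda)^{-1}$. Then
\begin{equation}\label{eq:homotopy}
1=dh+hd+J .
\end{equation}
The operators $h$, $J$ and their formal adjoints are continuous from $H^s$ to $H^{s+1}$ for all $s\in\mathbb Z$. By (M2) and (M3), $h$ preserves basic forms.

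The next two lemmas concern a model, equipped with arbitrary metrics on the base and on the bundle. Closures and orthogonal complements are taken in $L^2$ unless stated otherwise.

\begin{lemma}\label{lem:proj}
Let $\U$ be either $d\Ob^2$ or $d\Omega^1+\Ob^2$, and let $s\geq1$. A form that belongs to both $\overline\U+H^s$ and $\U^\perp+H^s$ belongs to $H^s$.
\end{lemma}
\begin{proof}
By (M3) and $Ld=dL$, we have $(L+\lambda)\U=\U$ for all large $\lambda$. Expanding the power and using \eqref{eq:garding}, we get
\[
\ip{u}{(L+\lambda)^su}\geq c_s\|u\|_{H^s}^2+\Big(\lambda^s-\sum_{k=1}^s\binom sk C_k\lambda^{s-k}\Big)\|u\|^2\geq c_s\|u\|_{H^s}^2
\]
once $\lambda$ is large enough, depending on $s$. So $a(u,f)=\ip{u}{(L+\lambda)^sf}$ extends to a bounded coercive form on $H^s$.

Let $w\in H^s$. By the Lax--Milgram lemma, there is a $u$ in the $H^s$-closure of $\U$ with $a(u-w,f)=0$ for all $f\in\U$. Since $(L+\lambda)^s\U=\U$, this says that $u-w\perp\U$. Thus $u=\Pi w$, where $\Pi$ is the orthogonal projection onto $\overline\U$. We conclude that $\Pi$ preserves $H^s$.

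Consequently, $1-\Pi$ maps $\overline\U+H^s$ into $H^s$, and $\Pi$ maps $\U^\perp+H^s$ into $H^s$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $s\geq0$ and $u\in H^s$. In each of the following cases, $u\in H^{s+1}$.
\begin{enumerate}
\item $u\in\overline{\Ob^3}$, $du\in H^s$, and there is a $w\in H^s$ with $\ip{u}{d\beta}=\ip w\beta$ for all $\beta\in\Ob^2$.
\item $u$ is a $2$-form, $u\perp\Ob^2$, $d^*u\in H^s$, and $du=g+w$, where $w\in H^s$ and $g$ lies in the $H^{-1}$-closure of $\Ob^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, we use \eqref{eq:homotopy} twice to verify the hypotheses of Lemma \ref{lem:proj}.

For (i), take $\U=d\Ob^2$. The operator $dh$ is bounded on $L^2$ and maps $\Ob^3$ into $\U$. Hence
\[
u=dhu+(hdu+Ju)\in\overline\U+H^{s+1}.
\]
For $f\in\U$ we have $f=dhf+Jf$ with $hf\in\Ob^2$. So $\ip uf=\ip{h^*w+J^*u}{f}$, which shows that $u\in\U^\perp+H^{s+1}$.

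For (ii), take $\U=d\Omega^1+\Ob^2$. We have $dhu\in\overline{d\Omega^1}$ and $hg\in\overline{\Ob^2}$. Hence
\[
u=(dhu+hg)+(hw+Ju)\in\overline\U+H^{s+1}.
\]
For $f\in\U$, the form $hdf$ is basic, and thus orthogonal to $u$. So $\ip uf=\ip{h^*d^*u+J^*u}{f}$, which again shows that $u\in\U^\perp+H^{s+1}$.
\end{proof}

Smoothness alone does not place a weak solution in $\Z$. For that we need a closedness statement on $M$.

\begin{lemma}\label{lem:closed}
Suppose all points of $M$ are tame. Let $\U$ be a linear space with
\[
\U_0:=d\Omega^{k-1}+\Ob^k\ \subset\ \U\ \subset\ \U_1:=\{f\in\Omega^k\mid df\in\Ob^{k+1}\}.
\]
There is a finite-dimensional $C\subset\U$ such that every smooth element of $\overline\U$ lies in $\U_0+C$.
\end{lemma}
\begin{proof}
Choose finitely many sets $U_i$ and functions $\phi_i$ as in the definition of tameness, such that the $\phi_i$ have no common zero. Put $\psi_i=\phi_i/(\sum_j\phi_j^2)^{1/2}$. These are basic functions with $\sum\psi_i^2=1$. Let $h_i,J_i$ be the operators on the corresponding models. Then \eqref{eq:homotopy} holds on $M$, with
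\[
h=\sum_i\psi_ih_i\psi_i,\qquad Jf=\sum_i\big(\psi_iJ_i(\psi_if)-d\psi_i\wedge h_i(\psi_if)+\psi_ih_i(d\psi_i\wedge f)\big).
\]
Again $h$ preserves basic forms, and $J$ is continuous from $H^s$ to $H^{s+1}$.

It follows that $(1-J)\U_1\subset\U_0$. Hence $J$ preserves $\U$, and it acts on $\overline\U$ as a compact operator. So $(1-J)\overline\U$ is closed and has finite codimension in $\overline\U$. By density, it has a finite-dimensional complement $C\subset\U$.

Let $f\in\overline\U$ be smooth, and write $f=(1-J)w+c$ with $w\in\overline\U$ and $c\in C$. The identity $w=f-c+Jw$ shows, by induction on the Sobolev index, that $w$ is smooth. The equations $\iota_{\rho(\alpha)}dw=0$, for $\alpha\in\Gamma(A)$, pass to $L^2$-limits. So $w\in\U_1$, and therefore $f\in\U_0+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $F$ be a weak solution and $G=dF$. Since $F$ is a limit of elements of $\W$, the form $G$ is a limit of basic forms. The convergence is in $L^2$ if $\mu\neq0$, and in $H^{-1}$ if $\mu=0$.

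Let $x$ be tame, with $U$ and $\phi_0$ as in the definition, and put $U_0=\{\phi_0\neq0\}$. Choose metrics on the model which agree with the given ones on $U_0$. Composing $\phi_0$ with functions of one variable, we obtain for each point of $U_0$ a basic $\phi\in C_c^\infty(U_0)$ equal to $1$ near that point. Multiplication by $\phi$ takes basic forms on $M$ to basic forms on the model, and vice versa. We argue by induction on $s\geq0$.

Let $\mu\neq0$, and suppose $F,G\in H^s_{\mathrm{loc}}(U_0)$. We have $d(\phi G)=d\phi\wedge G\in H^s$. For a basic $2$-form $\beta$ on the model, equation \eqref{eq:weak} with $f=\phi\beta$ gives
\[
\ip{\phi G}{d\beta}=\ip{G}{d(\phi\beta)}-\ip{G}{d\phi\wedge\beta}=-\ip{\mu^{-1}\phi F+\iota_{\grad\phi}G}{\beta}.
\]
By Lemma \ref{lem:gain}(i), $G\in H^{s+1}_{\mathrm{loc}}(U_0)$. Since $dF=G$ and $d^*F=0$, also $F\in H^{s+1}_{\mathrm{loc}}(U_0)$.

Let $\mu=0$, and suppose $F\in H^s_{\mathrm{loc}}(U_0)$. By \eqref{eq:weak}, $\phi F$ is orthogonal to the basic $2$-forms of the model. Moreover,
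\[
d^*(\phi F)=-\iota_{\grad\phi}F,\qquad d(\phi F)=\phi G+d\phi\wedge F .
\]
By Lemma \ref{lem:gain}(ii), $F\in H^{s+1}_{\mathrm{loc}}(U_0)$. In both cases, $F$ is smooth on $U_0$.

If all points are tame, then $F-F_0$ is a smooth element of the $L^2$-closure of $\V$. It lies in $\V$ by Lemma \ref{lem:closed} with $k=2$. The same lemma with $k=1$ and $\U=\U_1$ gives $\dim\Hrel<\infty$.
\end{proof}

\subsection{Riemannian foliations}
It remains to construct models. In the regular case, we correct the codifferential of a bundle-like metric by a term of order zero, as is customary in basic Hodge theory \cite{KT,PR}.

\begin{proposition}\label{prop:riem}
A closed manifold with a regular Riemannian foliation and any flat vector bundle is a model.
\end{proposition}
\begin{proof}
Choose a bundle-like metric $g_0$, and let $d_0^*$ be its codifferential on scalar forms. Locally, the foliation is given by Riemannian submersions $\pi$ onto Riemannian manifolds. For a form $\beta$ on the target, the difference $d_0^*\pi^*\beta-\pi^*d^*\beta$ is linear over the functions on the target, and it does not depend on the choice of $\pi$. So it equals $\varepsilon(\pi^*\beta)$ for a bundle map $\varepsilon$ defined on $\Lambda(T\F)^\circ$. Extend $\varepsilon$ by zero on the orthogonal complement, and put $\vartheta=d_0^*-\varepsilon$. Then (M1) and (M2) hold, and $L$ also preserves locally defined basic forms.

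To prove (M3), decompose each form as $u=u'+u''$, with $u'\in\Lambda(T\F)^\circ$ and $u''$ orthogonal to this subbundle. Thus $u$ is basic if and only if $u''=0$ and $(du)''=0$. Let $\nabla^\F$ denote the Bott connection on $\Lambda(T\F)^\circ$. In foliation coordinates, it differentiates the coefficients along the leaves.

The operator $u'\mapsto(Lu')''$ has order at most one, because the principal symbol of $L$ is scalar. It kills all local basic forms. In foliation coordinates it therefore contains only leafwise derivatives, so it is a bundle map applied to $\nabla^\F u'$. The operator $u'\mapsto(du')''$ is an \emph{injective} bundle map applied to $\nabla^\F u'$. Hence $(Lu')''=\zeta\big((du')''\big)$ for some bundle map $\zeta$, and we obtain
\begin{equation}\label{eq:factor}
(Lu)''=\widetilde L(u'')+\zeta\big((du)''\big),\qquad\text{where }\ \widetilde Lw=(Lw)''-\zeta\big((dw)''\big).
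\end{equation}
The operator $\widetilde L$ is of Laplace type on the orthogonal complement of $\Lambda(T\F)^\circ$. Identity \eqref{eq:factor} remains valid with coefficients in a flat bundle.

Take $\lambda$ so large that $L+\lambda$ and $\widetilde L+\lambda$ are invertible, and suppose $f=(L+\lambda)u$ is basic. Applying \eqref{eq:factor} to the closed form $du$ gives $(\widetilde L+\lambda)(du)''=(df)''=0$, so $(du)''=0$. Applying it to $u$ then gives $(\widetilde L+\lambda)u''=f''=0$, so $u''=0$. Thus $u$ is basic.
\end{proof}

\subsection{Proper Lie groupoids}
Let $V$ be a polar representation of a compact Lie group $K$, and let $\Sph$ be the unit sphere in $V\oplus\R$. If $\mathfrak a\subset V$ is a section, then $\Sph_{\mathfrak a}=\Sph\cap(\mathfrak a\oplus\R)$ is a section for the action of $K_0$ on $\Sph$. At a point of a principal orbit, its tangent space is the full normal space to the orbit.

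We use the following theorem of Michor \cite{Mi}. \emph{For a proper isometric action admitting a section, restriction to the section is an isomorphism from the invariant horizontal forms onto the forms on the section that are invariant under the generalized Weyl group.} Let $\Ob(\Sph)$ denote the scalar forms which are basic for the $K_0$-orbits, that is, $K_0$-invariant and horizontal.

\begin{lemma}\label{lem:sphere}
The round codifferential $d^*_\Sph$ preserves $\Ob(\Sph)$. The round Laplacian satisfies $(\Delta+\lambda)\Ob(\Sph)=\Ob(\Sph)$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
We may assume $V\neq0$. If $\beta$ is basic, then $d_\Sph^*\beta$ is invariant. For a fundamental vector field $X$, taking adjoints in the Leibniz rule gives
\[
\iota_Xd_\Sph^*\beta+d_\Sph^*\iota_X\beta=(dX^\flat\wedge\cdot\,)^*\beta .
\]
The form $X^\flat$ pulls back to zero on every section, and hence so does $dX^\flat$. Since $\beta$ is horizontal, the right-hand side vanishes along the principal orbits. These are dense, so $\iota_Xd_\Sph^*\beta=0$. This proves the first claim, and shows that $\Delta$ preserves $\Ob(\Sph)$.

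Now let $f$ be basic. The form $u=(\Delta+\lambda)^{-1}f$ is $K_0$-invariant. By Michor's theorem, there is a basic form $u_1$ with the same pullback to $\Sph_{\mathfrak a}$. The difference $w=u-u_1$ is pointwise orthogonal to all basic forms. This is clear at the principal points of $\Sph_{\mathfrak a}$, and it follows everywhere by invariance and density. But $(\Delta+\lambda)w=f-(\Delta+\lambda)u_1$ is basic. So $\ip{(\Delta+\lambda)w}{w}=0$, and $w=0$.
\end{proof}

\begin{proposition}\label{prop:proper}
Suppose $T\F$ is the tangent distribution to the orbits of a proper Lie groupoid over $M$. Every point with a polar normal representation is tame.
\end{proposition}
\begin{proof}
Since $M$ is compact, the groupoid is compact, and hence source-proper. Let $P$ be the source fibre at the given point, $K$ the isotropy group, and $V$ the normal representation. By the linearization theorem \cite[Corollary 2]{CS}, the orbit $P/K$ has an invariant neighborhood
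\[
U\cong P\times_KV,
\]
in which the orbits are the sets $P\times_KKv$. A bump function of $|v|^2$ serves as $\phi_0$. By radial parallel transport, the flat bundle $\zz|_U$ is the pullback of its restriction to $P/K$.

Identify $V$ equivariantly with an open hemisphere of $\Sph$. Then $U$ becomes an open subset of the closed manifold $M'=P\times_K\Sph$. The foliation and the flat bundle extend to $M'$ by the same formulas. We claim that $M'$ is a model.

Choose a $K$-invariant metric on $P$, and give $P\times\Sph$ the product metric. Let $q\colon P\times\Sph\to M'$ be the quotient map, and let $\operatorname{hor}$ be the orthogonal projection onto the $q$-horizontal forms. Define $\vartheta$ by
\[
q^*(\vartheta u)=\operatorname{hor}\big(d^*_{P\times\Sph}\,q^*u\big).
\]
For a function $f$ on $M'$ we have $\vartheta(fu)=f\vartheta u-\iota_{\grad f}u$, with the gradient taken in the quotient metric. So $\vartheta$ has the symbol of a codifferential, and (M1) holds.

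Let $E_0$ be the finite-dimensional space of parallel sections of the flat bundle pulled back to $P$. The map $q^*$ identifies the basic forms on $M'$ with
\[
\big(\Ob(\Sph)\otimes E_0\big)^K .
\]
On this space, $d^*_{P\times\Sph}$ acts as $d^*_\Sph\otimes1$. By Lemma \ref{lem:sphere}, the result lies in the same space, so it is already $q$-horizontal. Thus $\vartheta=d^*_\Sph\otimes1$ and $L=\Delta\otimes1$ on basic forms. Since $\Delta$ commutes with $K$, Lemma \ref{lem:sphere} gives (M2) and (M3).
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:reg}]
In case (a), $d$ maps $p\V$ into $\Ob^3$, and its kernel there consists of harmonic forms. So $p\V$ is finite-dimensional, and hence closed. By \eqref{eq:coclosed}, every weak solution lies in $pF_0+p\V\subset\Z$. If the leaves have codimension at most $2$ on a dense set, then $\Ob^3=0$.

In case (b), all points are tame by Proposition \ref{prop:riem}, with $U=M$ and $\phi_0=1$. In case (c), all points are tame by Proposition \ref{prop:proper}. In both cases, Theorem \ref{thm:tame} applies.

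Now consider any proper groupoid over the compact manifold $M$. Its stratification by Morita types has finitely many strata. The stratum through a point with isotropy $K$ and normal representation $V$ has codimension $\dim V-\dim V^K$; see \cite{CM}. Suppose this number is at most $3$. Then $K_0$ acts on $(V^K)^\perp$ through the trivial group, $\mathrm{SO}(2)$ or $\mathrm{SO}(3)$, in the standard way, and so $V$ is polar. The closed set of non-tame points is therefore contained in the strata of codimension at least $4$. In particular, all normal representations are polar if $\dim M\leq3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorems \ref{thm:weak} and \ref{thm:reg}, $Q_\mu$ has exactly one critical point on $\Z_\chi$. Theorem \ref{thm:split} then gives the description of the solutions, and their existence when $\sss=0$.

Suppose $\DD_\chi$ contains a triple whose connection is metric. Then the frames of $\sss$ preserving the bracket and the metric form a principal bundle with compact structure group and adjoint bundle $\sss$. Its space of connections is $\Conn(\sss)$, and $\|F_\sss\|^2$ is its Yang--Mills functional. Over a closed manifold of dimension at most $3$, this functional attains its minimum at a smooth connection, by Uhlenbeck's compactness and regularity theorems \cite{Uh}.
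\end{proof}

\section{Algebroids without solutions}\label{sec:ex}

All three examples arise from a single vector field $X$ on $M$. Let $A$ be the action algebroid of the abelian Lie algebra $\R^2$, where $e_1$ acts by $X$ and $e_2$ acts trivially. Let $\kk=\R e_2$, with the standard metric. Take the obvious splitting and the trivial connection. Since $B$ has rank one, (T5) is vacuous. So every $F_0\in\Omega^2(M)$ with $\iota_XdF_0=0$ defines a triple, whose class has $\Z_\chi=F_0+\V_0$.

The obstruction to solvability is that the curvings in a nontrivial class may concentrate and disappear.

\begin{lemma}\label{lem:obstruction}
Suppose that $0\notin\Z_\chi$, and that some sequence $F_j\in\Z_\chi$ tends to $0$ in $L^1$. Fix any metric on $M$. Then:
\begin{enumerate}
\item If $\mu\geq0$, a smooth weak solution must be zero.
\item $Q_\mu$ has no critical point on $\Z_\chi$, unless $\mu\in\Sigma(\V_0+\R F_0)$.
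\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a smooth weak solution. The smooth form $\Psi=F+\mu d^*dF$ is orthogonal to $\V_0$, so $\ip{\Psi}{\cdot\,}$ is constant on $\overline{\Z}_\chi$. The constant is $\lim_j\ip{\Psi}{F_j}=0$. In particular, $Q_\mu(F)=\ip\Psi F=0$, which proves (i).

If $F\in\Z_\chi$, then $F\neq0$, so $\mu<0$ by (i). Moreover, $F$ lies in $\V=\V_0+\R F_0$ and $\Psi\perp\V$. Thus $F$ is a nonzero weak solution of the homogeneous problem for $\V$, and $\mu\in\Sigma(\V)$.
\end{proof}

The hypotheses of the lemma do not depend on the metric. To prove Theorem \ref{thm:ex}, we verify them in each case. We show that $0\notin\Z_\chi$ by finding a linear functional $\ell$ which vanishes on $\V_0$, but not on $F_0$.

\subsection{The tori}
\begin{proof}[Proof of Theorem \ref{thm:ex}(i) and (ii)]
Let $(x,z)$ be coordinates on $T^2$. In a chart $\R^2\subset T^2$, take two closed round discs $D_+$ and $D_-$ that touch externally at the origin. Choose a smooth function $\psi\geq0$ on $T^2$ whose zero set is $D_+\cup D_-$. Put
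\[
X=\psi\,\partial_y\ \text{ on }T^3=T^2\times S^1_y,\qquad
X=\partial_t+\psi\sin y\,\partial_y\ \text{ on }T^4=T^2\times S^1_y\times S^1_t .
\]
The second field has no zeros, so it defines a regular foliation of codimension $3$.

Choose $2$-forms $\nu_\pm$ of integral $1$, compactly supported in the interior of $D_\pm$. Choose a compactly supported $1$-form $\tau$ on $\R^2$ with $d\tau=\nu_+-\nu_-$. For $0<\epsilon\leq1$, let $\tau^\epsilon$ and $\nu^\epsilon_\pm$ be their pushforwards under the dilation by $\epsilon$, and put
\[
F_\epsilon=\tau^\epsilon\wedge dy .
\]
By convexity, $\nu^\epsilon_\pm$ is still supported in the interior of $D_\pm$. Hence $\iota_XdF_\epsilon=0$. Also $\|F_\epsilon\|_{L^1}=O(\epsilon)$. We take $F_{\epsilon=1}$ as the form $F_0$.

All the $F_\epsilon$ lie in the same class. Indeed, $\nu_\pm^\epsilon-\nu_\pm=d\eta_\pm$ for $1$-forms $\eta_\pm$ compactly supported in the interior of $D_\pm$. The form $\tau^\epsilon-\tau-\eta_++\eta_-$ is closed and compactly supported in $\R^2$, so it equals $du$ with $u\in C_c^\infty(\R^2)$. Therefore
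\[
F_\epsilon-F_0=d(u\,dy)+(\eta_+-\eta_-)\wedge dy\in d\Omega^1+\Ob^2 .
\]

Let $\ell(f)$ be the integral of $f$ over the torus $\partial D_+\times S^1_y$, placed at $t=0$ in the second case. Then $\ell$ vanishes on exact forms, and $\ell(F_0)=\pm2\pi$. The circle $\partial D_+$ lies in the closure of $\{\psi>0\}$. To see that $\ell(\Ob^2)=0$, it thus suffices to show that every $\beta\in\Ob^2$ satisfies
\[
\beta(\partial_y,\partial_x)=\beta(\partial_y,\partial_z)=0\qquad\text{where }\psi>0.
\]
On $T^3$, this follows from $\iota_X\beta=0$. On $T^4$, put $Y=\sin y\,\partial_y$. We have $[X,Y]=0$ and $[X,\partial_x]=-\psi_xY$. Since $\mathscr L_X\beta=0$, the function $\beta(Y,\partial_x)$ is constant along the flow of $X$. On every orbit in $\{\psi>0\}$, $\sin y$ tends to $0$, so this constant is zero. By continuity, $\beta(\partial_y,\partial_x)=0$ there. The same argument applies to $\partial_z$.
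\end{proof}

\subsection{The four-sphere}
\begin{proof}[Proof of Theorem \ref{thm:ex}(iii)]
Let $X$ generate the circle action on $S^4\subset\mathbb C^2\times\R$ by scalar multiplication in $\mathbb C^2$. Let $s$ be the last coordinate, and $r=\sqrt{1-s^2}$. The complement of the two poles is $S^3\times(-1,1)$. On it, let $\theta$ be the pullback of the standard connection form of the Hopf fibration. Then $\iota_Xd\theta=0$ and $|\theta|=O(1/r)$.

For a nonnegative $b\in C_c^\infty(-1,1)$ of integral $1$, put
\[
F_b=b(s)\,\theta\wedge ds .
\]
The form $dF_b=b(s)\,d\theta\wedge ds$ is basic. For two such functions, $b-\tilde b=c'$ with $c\in C_c^\infty(-1,1)$, and
\[
F_b-F_{\tilde b}=-d(c\,\theta)+c\,d\theta\in d\Omega^1+\Ob^2 .
\]
So all the $F_b$ lie in one class. The level sets of $s$ have volume $O(r^3)$, so the coarea formula gives $\|F_b\|_{L^1}=O\big(\max_{\operatorname{supp}b}r^2\big)$. This tends to $0$ as the support of $b$ approaches $1$.

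Since $\theta\in L^2(S^4)$, we may define
\[
\ell(f)=\int_{S^4}df\wedge\theta .
\]
This vanishes on exact forms, and $\ell(F_b)=\pm\int_{S^3}\theta\wedge d\theta\neq0$. Let $\beta\in\Ob^2$. Off the poles, the top form $\beta\wedge d\theta$ is killed by $\iota_X$, so it is zero. Hence $d\beta\wedge\theta=d(\beta\wedge\theta)$ there. By Stokes' theorem, $\ell(\beta)$ is a limit of integrals of $\beta\wedge\theta$ over small spheres around the poles. These are $O(r^2)$, so $\ell(\beta)=0$. Thus Lemma \ref{lem:obstruction} applies.

Finally, let $\mu>0$. Then $\ell$ is continuous for the norm of Definition \ref{def:weak}, so it is a nonzero constant on $\overline\Z_\chi$. The weak solution is therefore nonzero, and by Lemma \ref{lem:obstruction}(i) it is not smooth. The action is free off the poles, so by Proposition \ref{prop:proper} and Theorem \ref{thm:tame} its singularities lie at the poles. They have codimension exactly $4$.
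\end{proof}

\section{Related work and further research}\label{sec:related}

\subsubsection*{Basic Hodge theory}
For regular Riemannian foliations with a bundle-like metric, the basic Hodge theorem is due to El Kacimi-Alaoui and Hector \cite{EH} and to Kamber and Tondeur \cite{KT}. Smoothness of the orthogonal projection onto basic forms is proved in \cite{AL,PR}. It is known to fail for general foliations \cite[Example 9.4]{HR}. Lemma \ref{lem:proj} is a statement of this kind, for arbitrary metrics and for the spaces of variations that occur here. In the central problem, the form $F$ is not basic and is coupled to $G$ through the Hodge theory of the whole manifold, so these results do not apply to it directly.

A basic Laplacian on singular quotients by compact groups was constructed by Lott \cite{Lo}. Polarity of the slice representations is the condition which, by Lytchak and Thorbergsson \cite{LT}, characterizes the quotients that are Riemannian orbifolds.

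\subsubsection*{Bundle gerbes}
The fibres of a submersion from a compact manifold form a Riemannian foliation. So case (b) of Theorem \ref{thm:reg} covers the Lie algebroids of the central $S^1$-extensions in \cite[\S5.3.6]{G25}, for a base of any dimension and any metric on the total space. Yang--Mills theory for bundle gerbes is also treated in \cite[\S4.2]{G26}. The retracted paper \cite{MR} applied the Hodge theorem to a functional involving only the $3$-curvature.

\subsubsection*{Further research}
We have not settled the following points.
\begin{enumerate}
\item Theorem \ref{thm:ex}(iii) shows that regularity fails for one non-polar representation, the Hopf action on $\mathbb C^2$. We do not know whether it fails for every non-polar representation.
\item Our arguments are elliptic. They do not apply to the pseudo-Riemannian metrics allowed in \cite{G26}.
\item For nonabelian $\kk$ and $\dim M\geq4$, Corollary \ref{cor:main} reduces existence to the classical Yang--Mills problem on $\sss$, to which we add nothing.
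\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AL} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. 10 (1992), 179--194.
\bibitem{CM} M. Crainic and J. N. Mestre, \emph{Orbispaces as differentiable stratified spaces}, Lett. Math. Phys. 108 (2018), 805--859.
\bibitem{CS} M. Crainic and I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746; arXiv:1103.5245.
\bibitem{EH} A. El Kacimi-Alaoui and G. Hector, \emph{D\'ecomposition de Hodge basique pour un feuilletage riemannien}, Ann. Inst. Fourier 36 (1986), 207--227.
\bibitem{FM} R. L. Fernandes and I. M\u arcu\c t, \emph{Multiplicative Ehresmann connections}, Adv. Math. 427 (2023), 109124.
\bibitem{G25} \v Z. Grad, \emph{Fundamentals of Lie categories and Yang--Mills theory for multiplicative Ehresmann connections}, PhD thesis, Universidade de Lisboa, 2025; arXiv:2507.08220.
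\bibitem{G26} \v Z. Grad, \emph{Yang--Mills theory for multiplicative Ehresmann connections}, arXiv:2607.10904.
\bibitem{HR} G. Habib and K. Richardson, \emph{New cohomological invariants of foliations}, arXiv:1906.03746.
\bibitem{KT} F. W. Kamber and P. Tondeur, \emph{De Rham--Hodge theory for Riemannian foliations}, Math. Ann. 277 (1987), 415--431.
\bibitem{Lo} J. Lott, \emph{Collapsing and the differential form Laplacian: the case of a singular limit space}, arXiv:math/0201289.
\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010), 117--140.
\bibitem{MR} V. Mathai and D. Roberts, \emph{Yang--Mills theory for bundle gerbes} (retracted), arXiv:hep-th/0509037.
\bibitem{Mi} P. W. Michor, \emph{Basic differential forms for actions of Lie groups}, Proc. Amer. Math. Soc. 124 (1996), 1633--1642; Part II, ibid. 125 (1997), 2175--2177.
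\bibitem{PR} E. Park and K. Richardson, \emph{The basic Laplacian of a Riemannian foliation}, Amer. J. Math. 118 (1996), 1249--1275.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.
\bibitem{Uh} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.
\end{thebibliography}

\end{document}
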